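# Logarithmic valleys of betweenness centrality at the periodic points of the logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract:** The betweenness centrality of amplitude transition networks has been seen numerically to drop along the unstable periodic points of the logistic map. We derive the shape and depth of these valleys, with path length counted in steps. The results hold at almost every chaotic parameter. With $N$ bins, invariant density $\rho$ and Lyapunov exponent $\lambda$, the coarse-grained betweenness is asymptotic to $\rho\ln N/(\lambda N)$. Within a distance $w=N^{a-1}$ of a periodic point, $0<a<1$, the factor $\ln N$ is replaced by $\ln(Nw)$. We prove this for every $a$ when the multiplier is negative, and in the mean over $a$ when it is positive. To leading order, the relative depth of a valley is independent of the period and of the strength of the instability. The same valley occurs at every preimage of a periodic point. The valleys arise from shortcuts in the network, and the invariant density has no corresponding dip.

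---

Many nonlinear systems are known only through a measured signal, from which the structures that organize their dynamics must be inferred. Unstable periodic orbits are among the most informative of these structures. One way to search for them is to bin the signal and link two bins whenever one follows the other [1,2]. Balaji *et al.* [3] recently computed the betweenness centrality [4] of such networks for the logistic map. They found ridges along the supertracks (the images of the critical point) and $\subset$-shaped valleys along the unstable periodic points. They attributed the valleys to the orbit seldom visiting repelling regions, and conjectured that the valleys display relative stability. Their evidence is numerical.

Several earlier results bear on this observation. Path lengths that grow logarithmically with the number of bins were found numerically for the quadratic map [5]. Frahm and Shepelyansky related such growth to the Lyapunov exponent, numerically and heuristically, for area-preserving maps [6]. Lagrangian betweenness connects centrality with stretching rates in flows, but counts all paths and not just the shortest [7]. In de Bruijn graphs, the nodes labelled by constant words lie inside no shortest path [8], and in Kautz graphs the congestion of an edge depends on repetitions in its label [9]. These are symbolic precursors of the mechanism below. Periodic points also lower the escape rate through a small hole, by a constant factor set by the multiplier [10,11]. We know of no earlier derivation of the betweenness profile of a smooth chaotic map. In this Letter, we obtain that profile and prove that its valleys are logarithmic.

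Let $f(x)=rx(1-x)$ and $c=1/2$, and let $c_k=f^k(c)$ be the supertrack points. We assume the Collet–Eckmann (CE) condition, that $|Df^n(c_1)|$ grows exponentially. It holds for almost every $r$ without an attracting cycle [12]. It also holds whenever $c$ lands on a repelling cycle, as at the band mergings and at $r=4$. The attractor $A$ is then a finite union of intervals. It carries an invariant probability $\mu=\rho\,dx$ with Lyapunov exponent $\lambda>0$.

Divide $[0,1]$ into $N$ bins of width $\varepsilon=1/N$. The nodes are the intersections of positive length of the bins with $A$, and $M$ is their number. There is a link $u\to v$ when $f(u)\cap v$ has positive length. These are exactly the links recorded by a typical, infinitely long series. The position of a node is its midpoint.

Let $d(s,t)$ be the least number of steps from $s$ to $t$. Let $\sigma_{st}$ be the number of paths of that length, and $\sigma_{st}(v)$ the number that have $v$ as an interior node. The betweenness of a node and the load of a set $W$ are

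$$
C_{BC}(v)=\frac1{M^2}\sum_{s,t}\frac{\sigma_{st}(v)}{\sigma_{st}},\qquad T(W)=\sum_{v\in W}C_{BC}(v).
$$

The characteristic path length is $\mathrm{CPL}=M^{-2}\sum_{s,t}d(s,t)$, so $T([0,1])=\mathrm{CPL}-1+1/M$. We examine the load at two resolutions. Complete proofs are in the supplementary material.

**(i)** *Windows of fixed width* determine the background.

**Theorem 1.** *If $r$ is CE, then $\lambda T(W)/\ln N\to\mu(W)$ as $N\to\infty$, for every interval $W$. In particular, $\mathrm{CPL}\sim\lambda^{-1}\ln N$.*

The coarse-grained betweenness is therefore proportional to the invariant density, which accounts for the ridges. Indeed, $\rho$ is bounded below and $f^k$ folds a neighbourhood of $c$ quadratically. Invariance then gives $\rho(x)\ge \mathrm{const}\,|x-c_k|^{-1/2}$ on one side of $c_k$.

**(ii)** *Shrinking windows* resolve the valleys. Consider a point $z\in A$ that the supertracks do not approach exponentially fast:

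$$
z\ne c_k\ \text{ for all }k\ge1,\qquad k^{-1}\ln|z-c_k|\to0. \tag{S}
$$

Write $U_w=(z-w,z+w)$. The load relative to the background is

$$
F_N(z,a)=\frac{\lambda\,T(U_w)}{\mu(U_w)\ln N},\qquad w=N^{a-1},\quad 0<a<1 .
$$

**Theorem 2.** *Let $r$ be CE and let $z$ satisfy* (S).

*(a) As $w\to0$, $\mu(U_w)/2w$ tends to a limit $\rho(z)\in(0,\infty)$. Moreover, $\liminf_N F_N(z,a)\ge a$ for every $a$.*

*Suppose also that the orbit of $z$ avoids $c$ and lies on, or lands on, a cycle with multiplier $\Lambda$.*

*(b) Then $\int_0^1|F_N(z,a)-a|\,da\to0$.*

*(c) If $\Lambda<0$, then $F_N(z,a)\to a$ for every $a$. For each fixed $D$, all nodes within $D/N$ of $z$ have $C_{BC}=O(1/N)$.*

*For almost every $r$ without an attracting cycle, these hypotheses hold at every periodic and preperiodic point of $A$.*

In the sense of (b) and (c), the mean betweenness of the nodes within $w$ of a periodic point is

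$$
\langle C_{BC}\rangle_{U_w}\sim\frac{\rho(z)}{\lambda N}\,\ln(Nw). \tag{1}
$$

For example, at $r=4$ the fixed point $z=3/4$ has $\Lambda=-2$, $\rho(z)=4/(\pi\sqrt3)$ and $\lambda=\ln2$. Its preimage $z=1/4$ has the same valley.

The idea of the proof is as follows. The nodes reachable from a source in exactly $j$ steps form an interval, typically of length about $e^{\lambda j}/N$. For the first $\lambda^{-1}\ln(Nw)$ steps this interval is shorter than the window. Every path then follows the true orbit and enters the window with frequency $\mu(U_w)$. Afterwards the interval is longer than the window. A path that now passes close to a periodic point soon reaches a node that was already reachable earlier, so it is not a shortest path. Only the first stage contributes to leading order, and it is a fraction $a$ of the journey.

Equation (1) changes the interpretation of the valleys. By (a), the visit frequency per bin is asymptotically the same at all the scales $N^{a-1}$, so the valleys are not caused by rare visits. The limiting profile contains neither $\Lambda$ nor the period, so at leading order the relative depth does not rank periodic points by stability. Periodic and preperiodic points all attain the floor allowed by (a).

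The results have limits. We count steps, whereas Ref. [3] applies Dijkstra's algorithm to a weighted network built from a finite series. The lower bound in (a) holds for any choice of simple paths, and hence for any positive weights, but our upper bounds concern step counts only. For $\Lambda>0$ we do not exclude a vanishing fraction of exceptional scales. At points that are not eventually periodic we prove only (a). All statements are asymptotic in $\ln N$, and the corrections at $N=2000$ may be substantial and may depend on $\Lambda$.

In summary, the shortest paths of the amplitude transition network are distributed according to the invariant measure on large scales, and are depleted logarithmically near periodic points and their preimages. This gives a quantitative law and a proved mechanism for the skeleton seen in betweenness diagrams. Natural next steps are to treat weighted paths and to find the next order in Eq. (1), where information about stability may reside.

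---

## Supplementary material

**(i)** *Known facts and notation.* Let $P$ be normalized Lebesgue measure on $A$. Constants $C$ may depend on $r$ and $z$, but not on $N$, $w$ or the time. We use $|f'|\le4$, $|f''|\le8$ and the following facts about CE parameters.

- **(K1)** The measure $\mu$ is ergodic, $\ln|f'|$ is $\mu$-integrable, and $\mu(E)\le C|E|^{1/2}$ [13]. The density is bounded away from zero on $A$ [14]. By invariance, $P(f^{-n}E)\le C|E|^{1/2}$ for all $n$.
- **(K2)** There are $\delta_0>0$ and $\theta<1$ such that every interval $H\subset A$ with $|f^nH|\le\delta_0$ has $|H|\le C\theta^n$. This is exponential shrinking of components [15,16], applied to the return map of a band.
- **(K3)** All cycles are repelling. The endpoints of the bands are among $c_1,\dots,c_m$ for some $m$. The bands are permuted cyclically, with topologically exact return maps [17]. Hence for each $\delta>0$ there is $L(\delta)$ such that $\bigcup_{i\le L(\delta)}f^iH=A$ for every interval $H\subset A$ of length at least $\delta$.
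- **(K4)** (Koebe principle [17].) Suppose $f^n$ maps an interval diffeomorphically onto $U_\varrho$, and $0<u<1$. On the part mapped to $U_{u\varrho}$, the values of $|Df^n|$ differ by a factor of at most $(1+u)^2/(1-u)^2$.

For almost every $r$ without an attracting cycle, the orbit of $c$ is also equidistributed with respect to $\mu$ [18]. This gives the last sentence of Theorem 2, as follows. Let $z$ have a finite orbit $\Gamma$. Since $\mu$ has no atoms, $c$ is not eventually periodic. So $\Gamma$ avoids $c$, and $z\neq c_k$ for all $k$. Suppose that $|c_k-z|\le e^{-\eta k}$ for infinitely many $k$. For these $k$, the next $\lfloor\eta k/(2\ln4)\rfloor$ iterates stay within $e^{-\eta k/2}$ of $\Gamma$. Equidistribution would give $\mu(\Gamma)>0$, which is impossible. Thus (S) holds.

For $\gamma,b>0$, put $\psi=\ln(|f'|+b)$. Let $X_n$ be the set of *atypical* points $x\in A$, meaning that for $\varphi=\psi$ or $\varphi=\ln|f'|$,

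$$
\max_{i\le n}\Big|\sum_{k<i}\varphi(f^kx)-i\int\varphi\,d\mu\Big|>\gamma n .
$$

By the ergodic theorem, $P(X_n)\to0$.

**(ii)** *Orbits that end in a small window.* Assume (S). Choose $\delta_1\le\delta_0/2$ with $U_{\delta_1}\subset A$, and write $P_n(w)=P(f^{-n}U_w)$.

**Lemma 1.**

1. *$P_n(w)\le Cw$ for all $n$ and $w$.*
2. *If $H\subset A$ is an interval with $f^nH\subset U_w$ and $w\le\delta_1$, then $|H|\le Cw\theta^{n/2}$.*
3. *The limit $\rho(z)$ exists in $(0,\infty)$, and $n^{-1}\sum_{j<n}P_j(w)/2w\to\rho(z)$ as $n\to\infty$ and $w\to0$ jointly.*
4. *$\sup_{w>0}w^{-1}P(X_n\cap f^{-n}U_w)\to0$ as $n\to\infty$.*

*Proof.* Cut $A$ at the critical points of $f^n$, and call the resulting intervals laps. An endpoint $e$ of a lap satisfies either $f^{n-k}e=c$ with $1\le k\le n$, or $e=c_{k-n}$ with $n<k\le n+m$. In both cases $f^ne=c_k$.

Fix $\delta\le\delta_1$ and $w\le\delta/2$. Call a lap *good* if its image contains $U_\delta$. We first show that the other laps contribute at most

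$$
Cw\,\tau(\delta),\qquad \tau(\delta)=\sum_{k:\,|c_k-z|<\delta}\frac{\theta^{k/2}}{|c_k-z|}, \tag{2}
$$

to $P_n(w)$. By (S) the full series converges, so $\tau(\delta)\to0$ as $\delta\to0$.

Take a lap that is not good and whose image meets $U_w$. Let $c_k=f^ne$ be the endpoint of its image nearest to $z$. Then $\varrho=|c_k-z|<\delta$. Let $H\ni e$ be the part of the lap mapped to within $\max(\varrho,2w)$ of $z$. At most a fraction $Cw/\varrho$ of $H$ is mapped into $U_w$. This is trivial if $\varrho\le2w$. Otherwise the image covers $U_\varrho$, and (K4) applies.

If $k\le n$, then (K2) places $f^{n-k}H$ within $C\theta^k$ of $c$. If $k>n$, it places $H$ within $C\theta^n$ of $c_{k-n}$. Laps have disjoint interiors, so by (K1) the intervals $H$ with a given $k$ have total length at most $C\theta^{k/2}$. Summing over $k$ proves (2).

By (K4), the good laps contribute at most $Cw/\delta$. Taking $\delta=\delta_1$ proves part 1, which is trivial for $w>\delta_1/2$.

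For part 2, let $\varrho=\min(\delta_1,\min_{k\le n+m}|c_k-z|)$. By (S), $\varrho\ge C^{-1}\theta^{n/2}$. We claim that $|H|\le C\theta^nw/\varrho$. If $w\ge\varrho/2$, this follows from (K2). Otherwise $H$ lies in a lap whose image covers $U_\varrho$, and it follows from (K2) and (K4).

For part 3, take $w,w'\le\delta^2$. By (K4), the contributions of the good laps to $P_n(w)/2w$ and $P_n(w')/2w'$ have ratio $1+O(\delta)$. With (2) and part 1,

$$
\Big|\frac{P_n(w)}{2w}-\frac{P_n(w')}{2w'}\Big|\le C\big(\delta+\tau(\delta)\big)\quad\text{for all }n .
$$

For fixed $w'$, the time averages of $P_n(w')$ converge to $\mu(U_{w'})$ by the ergodic theorem. This gives a finite limit $\rho(z)$ and the joint convergence. Positivity follows from (K1).

For part 4, let $V$ be the part of a good lap mapped onto $U_{\delta/2}$. By (K2), $|f^kV|\le C\theta^{n-k}$ for $k\le n$. So the partial sums of the Lipschitz function $\psi$ vary by $O(1)$ on $V$. The same is true of $\ln|Df^i|$ for $i\le n$, by (K4) applied to $f^n$ on $V$ and to $f^{n-i}$ on $f^iV$.

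For large $n$, therefore, any $V$ that meets $X_n$ lies in the set $X_n'$ defined with $\gamma/2$ in place of $\gamma$. Using (K4) and (2),

$$
w^{-1}P(X_n\cap f^{-n}U_w)\le CP(X_n')/\delta+C\tau(\delta).
$$

This bound is trivial for $w>\delta/2$. Let $n\to\infty$ and then $\delta\to0$. ∎

**(iii)** *Growth of the reachable interval.* Take $N$ large enough that every node is an interval. Call a node *full* if it has length $\varepsilon$. Only $O(1)$ nodes are not full.

Let $R_j=R_j(s)$ be the union of the nodes reachable from $s$ in exactly $j$ steps, and let $\ell_j$ be its length. Then $R_{j+1}$ is the union of the nodes that overlap $f(R_j)$. By induction, $R_j$ is an interval containing $f^js$, and

$$
f(R_j)\subset R_{j+1},\qquad \ell_{j+1}\le|f(R_j)|+2\varepsilon .
$$

By (K3), the network is strongly connected, and

$$
\ell_j\ge\delta\quad\Longrightarrow\quad d(s,t)\le j+L(\delta)\ \text{ for all }t. \tag{3}
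$$

By (K2), there is $C_0>1+1/\lambda$ such that $|f^js|>\delta_0$ for every full $s$ and every $j>C_0\ln N$.

Fix a small $\eta>0$. For $\varepsilon\le w\le1$, put $n(w)=\lambda^{-1}\ln(Nw)$. Call $j$

- *early* if $\eta\ln N\le j\le n(w)-\eta\ln N$;
- *late* if $n(w)+\eta\ln N\le j\le C_0\ln N$.

**Lemma 2.** *One can choose $\gamma$ and $b$ so that the following hold for large $N$, all $w\in[\varepsilon,1]$, and every full node $s\not\subset X_j$.*

1. *If $j$ is early, then $\ell_i\le wN^{-\lambda\eta/2}$ for all $i\le j$.*
2. *If $j$ is late and $w=1$, then $|f^js|>\delta_0$. If $j$ is late, $w\le\delta_1$ and* (S) *holds, then $f^js\not\subset U_w$.*

*Proof.* Take $x\in s\setminus X_j$. Given $\gamma$, choose $b$ with $\int\psi\,d\mu\le\lambda+\gamma$.

For part 1, note that $\ell_{i+1}\le e^{\psi(f^ix)}\ell_i+2\varepsilon$ as long as $\ell_i\le b/8$. Iterating gives

$$
\ell_i\le2\varepsilon(j+1)e^{(\lambda+3\gamma)j}\le wN^{-\lambda\eta/2},
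$$

provided that $3\gamma C_0<\lambda\eta/2$ and $N$ is large. The right side is below $b/8$, so the induction continues up to $i=j$.

For part 2, suppose that $|f^js|\le\delta_0$. Define $\nu$ by $\theta^\nu=e^{-3\gamma}$, and put $i=j-\lceil\nu j\rceil$. For $k<j$ we have $|f^ks|\le C\theta^{j-k}$ by (K2). Also $|f'(f^kx)|\ge e^{-2\gamma j}$, since $x\notin X_j$. Hence

$$
\sum_{k<i}\frac{8|f^ks|}{|f'(f^kx)|}\le Ce^{-\gamma j}\to0 .
$$

Thus $|Df^i|\ge\frac12|Df^i(x)|$ throughout $s$. If $\gamma$ is so small that $(\lambda\nu+\gamma)C_0\le\lambda\eta/2$, then

$$
|f^is|\ge\tfrac12\varepsilon e^{\lambda i-\gamma j}\ge\tfrac12e^{-\lambda}\,wN^{\lambda\eta/2}.
$$

For $w=1$ this contradicts $|f^is|\le1$. If $f^js\subset U_w$ with $w\le\delta_1$, it contradicts the bound $|f^is|\le Cw$ from Lemma 1(2). ∎

**(iv)** *Shortcuts near a cycle.* Let $z$ satisfy all the hypotheses of Theorem 2(b), and let $\Gamma$ be its finite orbit. Put $e_j=\varepsilon+\operatorname{dist}(z,\partial R_j)$.

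**Lemma 3.** *There are constants $K\ge1$ and $\delta_2\le\delta_1/3$ with the following property for large $N$ and all $w\ge\varepsilon$. Let $v_0=s,\dots,v_d=t$ be a shortest path with $v_j\in U_w$ and $\ell_j\ge Kw$. Then at least one of these holds:*

- **(A)** $\operatorname{dist}(t,\Gamma)\le Cw$;
- **(B)** $\Lambda>0$, $\ \ell_j\le\delta_2$, $\ e_j\le Cw$, *and* $\operatorname{dist}(t,\Gamma)\le Ce_j/\ell_j$.

*Proof.* Every link satisfies $|v_{i+1}-f(v_i)|\le3\varepsilon$. So one step multiplies $\operatorname{dist}(\cdot,\Gamma)+\varepsilon$ by at most 4. If $\ell_j>\delta_2$, then (3) bounds the number of remaining steps, and (A) follows. Assume from now on that $\ell_j\le\delta_2$.

Let $p=f^{k_0}z$ have period $q$. Let $h$ be a smooth linearizing chart near $p$, so that $h(p)=0$ and $h\circ f^q=\Lambda h$. Since $\Gamma$ avoids $c$, the function $\xi=h\circ f^{k_0}$ is a chart near $z$. Put

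$$
y=\xi(v_j),\qquad y_i=h(v_{j+k_0+iq}),\qquad R^{(i)}=R_{j+k_0+iq}.
$$

While the path stays in the chart, $|y_0-y|\le C\varepsilon$ and $|y_{i+1}-\Lambda y_i|\le C\varepsilon$. Summing these errors gives

$$
|y_i-\Lambda^iy|\le C_1\varepsilon|\Lambda|^i. \tag{4}
$$

For small $\delta_2$, the interval $R_j$ lies in the domain of $\xi$. Write $\xi(R_j)=[\alpha,\beta]$, and choose the sign of $h$ so that $\beta\ge|\alpha|$. Then $\beta$ and $\beta-\alpha$ are comparable to $\ell_j$, and $|\alpha|+\varepsilon$ is comparable to $e_j$. Also $\alpha\le y\le\beta$ and $|y|\le Cw$. As long as $\Lambda^i[\alpha,\beta]$ remains in the chart, $R^{(i)}$ contains its preimage under $h$.

We first locate the target. For some $i$ with $|\Lambda|^i\le C/\ell_j$, the interval $R^{(i)}$ has reached a fixed positive length. By (3), the path ends at most a bounded number of steps later. If $K$ is large, (4) keeps the path in the chart up to that index, because $(|y|+C_1\varepsilon)|\Lambda|^i\le C/K$. Therefore

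$$
\operatorname{dist}(t,\Gamma)\le C(|y|+\varepsilon)/\ell_j. \tag{5}
$$

Next choose $G=C_2w$, with $C_2$ so large that $|\Lambda|(|y|+C_1\varepsilon)\le G$. Enlarge $K$ so that $2|\Lambda|G\le\beta$. If the path ends before any $|y_i|$ exceeds $G$, then (A) holds.

Otherwise, let $i$ be the first index with $|y_i|>G$. Then $i\ge2$ and $|y_i|\le2|\Lambda|G$. Since the path is shortest, the node $v_{j+k_0+iq}$ belongs to neither $R^{(0)}$ nor $R^{(1)}$. Thus

$$
y_i\notin[\alpha,\beta]\cup\Lambda[\alpha,\beta]. \tag{6}
$$

We have $\alpha\le G/|\Lambda|$ and $\beta\ge2|\Lambda|G$. So (6) forces $-2|\Lambda|G\le y_i<-G$ and $\alpha>y_i$.

If $\Lambda<0$, then $\Lambda[\alpha,\beta]\supset[-2|\Lambda|G,-G]$, which contradicts (6). Hence $\Lambda>0$. The bounds on $\alpha$ give $|\alpha|\le2\Lambda G$, so $e_j\le Cw$. Finally, $y_i<0$ and (4) give $\alpha\le y\le C_1\varepsilon$. Thus $|y|\le Ce_j$, and (5) yields (B). ∎

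**(v)** *Counting the paths.* Choose $s$ and $t$ independently and uniformly. Then choose a shortest path between them uniformly, and write $\Pr$ and $\mathbb E$ for this experiment. By definition,

$$
T(W)=\sum_j\Pr\big(0<j<d(s,t),\ v_j\in W\big).
$$

A source fails to be full with probability $O(\varepsilon)$, and a shortest path visits each node at most once. Such sources therefore contribute $O(1)$ to the CPL, and $O(w)$ to $T(U_w)$ when $w\ge\varepsilon$. We discard them, so all events below include the condition that $s$ is full. The probability of any family of full sources is $1+O(\varepsilon)$ times the $P$-measure of its union.

*Proof of Theorem 1.* By (3), $d(s,t)=O(\ln N)$ uniformly. Apply Lemma 2(2) with $w=1$ and $j=\lceil(\lambda^{-1}+\eta)\ln N\rceil$. With probability tending to one, it gives $d(s,t)\le j+L(\delta_0)$. Since $\eta$ is arbitrary, $T([0,1])\le(1+o(1))\lambda^{-1}\ln N$.

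Now put $J=\lfloor(\lambda^{-1}-\eta)\ln N\rfloor$. By Lemma 2(1), with probability tending to one, all of $R_0,\dots,R_J$ have length at most $N^{-\lambda\eta/2}$. Together they then contain $o(M)$ nodes. So with probability tending to one, $d(s,t)>J$, and $v_i$ is within $o(1)$ of $f^ix$ for all $i\le J$ and $x\in s$. For continuous $\varphi\ge0$, the ergodic theorem gives

$$
\sum_vC_{BC}(v)\varphi(v)\ge J\Big(\int\varphi\,d\mu-o(1)\Big).
$$

Let $\eta\to0$. With the bound on the total mass, this proves that the load, multiplied by $\lambda/\ln N$, converges weakly to $\mu$. The theorem follows because $\mu$ has no atoms. ∎

*Proof of Theorem 2(a).* The existence of $\rho(z)$ is Lemma 1(3). Let $w=N^{a-1}$ and $w'=(1-N^{-\lambda\eta/2})w$.

Suppose that $j$ is early and $s$ contains a point of $f^{-j}U_{w'}\setminus X_j$. Lemma 2(1) gives $R_j\subset U_w$. It also gives $d(s,t)>j$ for all but $o(M)$ targets. Every path to those targets has its $j$th node in $U_w$. By Lemma 1(3,4) and $\varepsilon=o(w)$,

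$$
T(U_w)\ge(1-o(1))\sum_{j\ \rm early}\big[P_j(w')-o(w)\big]
=2w\rho(z)\big(a/\lambda-2\eta-o(1)\big)\ln N .
$$

Let $\eta\to0$. This argument applies to any choice of simple paths. ∎

*Proof of Theorem 2(b,c).* We begin with two estimates on the sources. First, for each fixed $\kappa>0$, uniformly in $\varepsilon\le w\le\delta_1$,

$$
\sum_j\Pr(R_j\subset U_w,\ \ell_j\ge\kappa w)=o(w\ln N). \tag{7}
$$

The terms with $j>C_0\ln N$ vanish. If $j$ is early or late, Lemma 2 places every source in question inside $X_j\cap f^{-j}U_w$. By Lemma 1(4), these terms are uniformly $o(w)$. There are at most $3\eta\ln N+3$ other terms, each at most $Cw$ by Lemma 1(1). Since $\eta$ is arbitrary, (7) follows.

Second, let $w$ be a fixed multiple of $N^{a-1}$. The same treatment of late times, together with Lemma 1(3), gives

$$
\sum_j\Pr(R_j\subset U_w)\le(1+o(1))\,2w\rho(z)\,\frac{a\ln N}{\lambda}. \tag{8}
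$$

For each dyadic scale $\ell=2^{-i}\delta_2\ge\varepsilon$, define

$$
\mathcal J_\ell(s)=\{j:\ \ell/2<\ell_j\le\ell,\ \operatorname{dist}(z,R_j)\le\ell_j\}.
$$

Such $j$ have $R_j\subset U_{3\ell}$. So (7) gives, uniformly in $\ell$,

$$
\mathbb E|\mathcal J_\ell|=o(\ell\ln N). \tag{9}
$$

Now let $w=N^{a-1}$ and fix $0<\kappa<1$. Divide the visits $v_j\in U_w$ into four classes.

*Visits with $\ell_j\le\kappa w$.* Here $R_j\subset U_{(1+\kappa)w}$. By (8), they contribute at most $(1+\kappa+o(1))\,2w\rho(z)a\lambda^{-1}\ln N$.

*Visits with $\kappa w<\ell_j<Kw$.* Here $R_j\subset U_{(K+1)w}$. By (7), they contribute $o(w\ln N)$.

*Visits with $\ell_j\ge Kw$ that satisfy* (A). The target lies in a set of probability $O(w)$, independently of $s$. If $\ell_j\le\delta_2$, then $j$ belongs to some $\mathcal J_\ell$. By (3), at most $L(\delta_2)$ times $j<d(s,t)$ have $\ell_j>\delta_2$. By (9), the contribution is at most

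$$
Cw\Big(L(\delta_2)+\sum_\ell\mathbb E|\mathcal J_\ell|\Big)=o(w\ln N).
$$

*The remaining visits.* By Lemma 3, these satisfy (B). Call their contribution $T_B(w)$.

If $\Lambda<0$, then $T_B=0$. Letting $\kappa\to0$ and using part (a), we obtain $F_N(z,a)\to a$ for every $a$.

If $\Lambda>0$, counting the targets allowed by (B) gives

$$
T_B(w)\le C\sum_\ell\mathbb E\sum_{j\in\mathcal J_\ell}\frac{e_j}{\ell}\,\mathbf 1_{\{e_j\le Cw\}}.
$$

We integrate against $dw/w^2$, using $\int_{e_j/C}^\infty w^{-2}dw=C/e_j$. There are $O(\ln N)$ dyadic scales, so (9) yields

$$
\int_\varepsilon^1T_B(w)\frac{dw}{w^2}\le C\sum_\ell\frac{\mathbb E|\mathcal J_\ell|}{\ell}=o(\ln^2N).
$$

Since $dw/w=\ln N\,da$ and $\mu(U_w)\ge w/C$, the contribution of $T_B$ to $\int_0^1F_N\,da$ tends to zero.

For either sign of $\Lambda$, the rest of $F_N$ has upper limit at most $a$. It is also bounded uniformly in $a$ and $N$. For $(K+1)w\le\delta_1$, this follows from Lemma 1(1), the cutoff $j\le C_0\ln N$ for the first two classes, and the bound on the third. For larger $w$ it follows from $T([0,1])=O(\ln N)$. Dominated convergence and part (a) now prove (b).

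It remains to treat the centre of the valley. Let $\Lambda<0$ and $w=D\varepsilon$, with $D\ge1$ fixed. A visit with $\ell_j<Kw$ has $f^js\subset U_{(K+1)w}$. Since $|s|=\varepsilon$, Lemma 1(2) bounds $j$ by a constant depending on $D$. By Lemma 1(1), these visits contribute $O(\varepsilon)$.

Every other visit satisfies (A), which leaves only $O(1)$ possible targets. A shortest path has $O(1)$ nodes in $U_w$, so these visits also contribute $O(\varepsilon)$. Hence $T(U_{D/N})=O(1/N)$, which completes (c). ∎
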